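\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A frozen-coefficient criterion for stability of shock profiles of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for eigenvalue problems depending on position through a monotone Hermitian coefficient, absence of spectrum can be read off from problems with constant coefficients. The criterion is algebraic and sharp, and is independent of amplitude, profile shape and space dimension. We deduce that every shock profile of the Broadwell gas is nonlinearly stable, and that planar shocks of discrete velocity gases with one binary collision are spectrally stable in all dimensions. A related estimate gives nonlinear multidimensional stability of tensile shocks of every strength in a viscoelastic solid. For the isothermal gas we find the Evans function in closed form.
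\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we show that a class of shock profiles can be proved stable without integrating the eigenvalue ODE and without any restriction on amplitude. The pointwise theory of \cite{ZH,MZ1,MZ2} reduces nonlinear stability of a shock layer to a condition on its Evans function. Barker and Zumbrun \cite{BZ} verified that condition by interval arithmetic for seven shocks of isentropic gas dynamics. They set two further goals: automatic verification for general systems, and proofs covering all shocks of particular systems.

The obstacle to both is that the eigenvalue problem has variable coefficients and is not self-adjoint. Freezing the coefficients turns it into algebra, but there is no general reason for stability of the frozen problems to pass to the wave. We prove that it does pass to the wave when the problem has the form
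\begin{equation}\label{ode}
W'=A(x)W,\qquad A(x)=A_0+BK(x)C,
\end{equation}
with $K(x)$ Hermitian and monotone in $x$. Here $A_0\in\C^{n\times n}$, $B\in\C^{n\times m}$ and $C\in\C^{m\times n}$ are arbitrary. They may depend on the spectral parameter and on a transverse frequency.

\medskip

We consider two families of equations. The first consists of kinetic models with one collision term,
\begin{equation}\label{kin}
(\partial_t+v_j\cdot\nabla)f_j=e_jQ(f),\qquad j=1,\dots,n,
\end{equation}
where $v_j\in\R^d$ and $e_j\in\R$. We assume that $Q$ is either a quadratic polynomial, or of the form $\ell\cdot f+N(b\cdot f)$ with $N$ smooth and $N''$ nowhere zero. The basic example is Broadwell's gas \cite{Br}:
\begin{equation}\label{broad}
d=1,\qquad v=(-1,0,1),\qquad e=(1,-\tfrac12,1),\qquad Q=f_2^2-f_1f_3 .
\end{equation}
Its planar version has velocities $(\pm1,0)$, $(0,\pm1)$, with $e=(1,1,-1,-1)$ and $Q=f_3f_4-f_1f_2$. The second family describes a Kelvin--Voigt solid with deformation $X(\cdot,t):\R^d\to\R^d$ and smooth stored energy $\Phi$:
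\begin{equation}\label{ela}
X_{tt}=\dv D\Phi(\nabla X)+\Delta X_t .
\end{equation}

Analytical stability proofs for systems go back to the energy estimates of Matsumura--Nishihara \cite{MN}, Kawashima--Matsumura \cite{KM} and Goodman \cite{G}, which in general limit the amplitude. For isentropic gas dynamics, the limitation was removed by Vasseur--Yao \cite{VY} and He--Huang \cite{HH}, using an effective velocity. Their results contain the theorem of \cite{BZ}. Recently, Humpherys \cite{H} treated sufficiently strong shocks of the full ideal gas in one dimension. In several dimensions, weak shocks are treated in \cite{FS,WW}, and strong ones are studied numerically in \cite{HLZ}.

For \eqref{broad}, stability was proved under amplitude restrictions in \cite{KM,CL}. Mascia and Zumbrun \cite{MZ1,MZ2} reduced the general case to a spectral hypothesis. Large viscoelastic shocks were studied numerically, for one-dimensional perturbations, in \cite{BLZ}. We know of no earlier proof covering all amplitudes for \eqref{broad}, or for \eqref{kin} or \eqref{ela} in several dimensions.

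Our proof is an energy estimate with a nonlocal multiplier. The frozen hypothesis supplies, at each wave number, a rotation of the complex plane that makes the constant part of the equation positive. We realize these rotations as the phase of a causal convolution operator in $x$. Positivity of a causal operator survives multiplication by a monotone weight, and this disposes of the variable coefficient.

\subsection{Main results}
Hermitian matrices are ordered as quadratic forms. \emph{Monotone} means nondecreasing or nonincreasing in this order.

\begin{theorem}\label{main}
Let $K_1\le K_2$ be Hermitian $m\times m$ matrices. The following are equivalent.
\begin{enumerate}
\item[(i)] For every constant Hermitian $K_0$ with $K_1\le K_0\le K_2$, the matrix $A_0+BK_0C$ has no eigenvalue on the imaginary axis.
\item[(ii)] For every monotone $K$ with $K_1\le K(x)\le K_2$, the operator
\[
\partial_x-A_0-BK(x)C:\ H^1(\R;\C^n)\to L^2(\R;\C^n)
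\]
is invertible.
\end{enumerate}
When they hold, the norm of the inverse is bounded independently of $K$.
\end{theorem}

\begin{remark}
Let $m=1$, and let $K$ be continuous and monotone with limits $K_1,K_2$. Then the matrices in (i) are exactly the $A(x_0)$, $-\infty\le x_0\le\infty$. Thus \emph{the spectrum of the wave lies in the union of the spectra of the operators frozen at its points.} No entropy, symmetry or sign condition is needed.
\end{remark}

\begin{theorem}\label{thmkin}
Let $\bar f(x_1-st)$ be a nonconstant traveling wave of \eqref{kin}, with end states $f_\pm$ and with $s\ne v_j^1$ for all $j$. Suppose that
\begin{equation}\label{sign}
e_j\,\partial_jQ(f_\pm)<0,\qquad j=1,\dots,n .
\end{equation}
\begin{enumerate}
\item[(a)] In every dimension, $\bar f$ is spectrally stable in the sense of Definition \ref{def}.
\item[(b)] If $d=1$ and the $v_j$ are distinct, $\bar f$ is nonlinearly stable. Namely, if $\varepsilon=\|f(0)-\bar f\|_{L^1\cap H^2}$ is small, the solution is global, and for a suitable shift $\delta(t)$,
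\[
\|f(t)-\bar f(\cdot-st-\delta(t))\|_{L^p}\le C\varepsilon(1+t)^{-\frac12(1-\frac1p)},\qquad 2\le p\le\infty .
\]
\end{enumerate}
\end{theorem}

For both Broadwell models, \eqref{sign} says only that the end states are positive. Since the velocities in \eqref{kin} may be rotated, the theorem covers every amplitude, every characteristic family and every direction of propagation.

\begin{theorem}\label{thmela}
Let $\bar X$ be a solution of \eqref{ela} with $\nabla\bar X=\bar F(x_1-st)$, $s\neq0$, where all derivatives of $\bar F$ decay exponentially. Suppose that $K=D^2\Phi(\bar F)$ satisfies
\begin{equation}\label{stiff}
K\ge cI\quad\text{for some }c>0,\qquad \partial_tK\ge0 .
\end{equation}
Let $r\ge d+5$ be an integer. Consider data
\[
X(0)=\bar X(0)+Y_0,\qquad X_t(0)=\bar X_t(0)+\dv Z_0,
\]
with $\varepsilon=\|Y_0\|_{H^{r+1}}+\|Z_0\|_{H^r}$ small. Then the solution is global, $\|(X-\bar X)(t)\|_{H^r}\le C\varepsilon$, and
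\[
\|\nabla(X-\bar X)(t)\|_{L^\infty}+\|(X-\bar X)_t(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
In particular, this conclusion holds for $\Phi(F)=\frac14|F^TF-I|^2$ and every longitudinal shock with end stretches $v_\pm\ge1$, in every dimension.
\end{theorem}

For $d=3$, every velocity perturbation in $L^{6/5}\cap H^{r-1}$ has the form $\dv Z_0$, with $Z_0$ the gradient of its Newtonian potential. So its mean need not vanish.

\subsection{Discussion and open problems}
Every coefficient $A(x)$ of bounded variation can be written in the form \eqref{ode}, with $K$ diagonal, by splitting its entries into monotone parts. Theorem \ref{main} therefore gives a sufficient test for general systems. When the data depend semialgebraically on parameters, the validity of (i) for all frequencies and a whole family of shocks is a sentence of real algebra, hence decidable. In this sense the theorem addresses both goals of \cite{BZ}.

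For $m>1$, however, the interval $[K_1,K_2]$ contains matrices that the profile does not visit, and the test may fail for a stable wave. We make no claim for the Navier--Stokes equations with heat conduction or in several dimensions, or for gases with several collisions. The viscosity in \eqref{ela} is the usual linear one, which is not frame indifferent. Extending the method to these cases would be of considerable interest.

The ingredients of the proof have a history. Causal multipliers for time-varying gains come from control theory; see Zames--Falb \cite{ZF} and especially Freedman--Zames \cite{FZ}, where they are applied to initial-value problems. For a step function $K$, Lemma \ref{key} belongs to Wiener--Hopf theory \cite{Kr,DS}. For scalar logistic $K$, it concerns the ``smooth transition'' equation of \cite{GC}, and Section \ref{s:closed} is an instance of its explicit solvability. The proof of Theorem \ref{thmela} is a matrix form of the estimate of \cite{VY,HH}. What we add is the equivalence in Theorem \ref{main}, for two-point problems with an arbitrary monotone matrix coefficient, and its consequences for shocks.

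\section{Background}

We first record the profiles. Put
\[
c_j=v_j^1-s,\qquad r(c)=\Big(\frac{e_j}{v_j^1-c}\Big)_{j=1}^n,\qquad \alpha_j(f)=-e_j\partial_jQ(f).
\]
A traveling wave of \eqref{kin} solves $\bar f'=Q(\bar f)\,r(s)$. It therefore lies on a line:
\begin{equation}\label{prof}
\bar f=f_-+\phi\,r(s),\qquad \phi'=Q\big(f_-+\phi\,r(s)\big).
\end{equation}
A nonconstant solution $\phi$ is strictly monotone. The right side of its equation has two zeros and is not identically zero, so it is not affine. By our assumption on $Q$, it is then strictly convex or strictly concave. Both zeros are consequently simple, and
\begin{equation}\label{ends}
\nabla Q(f_-)\cdot r(s)>0>\nabla Q(f_+)\cdot r(s).
\end{equation}
For either form of $Q$, we also have
\begin{equation}\label{seg}
\nabla Q(\bar f(x))=(1-\kappa(x))\nabla Q(f_-)+\kappa(x)\nabla Q(f_+),
\end{equation}
with $\kappa$ increasing from $0$ to $1$. In the quadratic case $\kappa$ is affine in $\phi$. In the other case it is affine in $N'(b\cdot\bar f)$.

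For \eqref{ela} with $\Phi=\frac14|F^TF-I|^2$, a longitudinal wave has $\bar F=\diag(\bar v,1,\dots,1)$. Integrating its equation once gives
\begin{equation}\label{vprof}
s\bar v'=(\bar v-v_+)(\bar v-v_-)(\bar v+v_++v_-),\qquad s^2=v_+^2+v_+v_-+v_-^2-1 .
\end{equation}
Any distinct $v_\pm\ge1$ are joined by an exponentially converging profile, with $s$ of the sign of $v_--v_+$. Along it, $\partial_t\bar v=-s\bar v'>0$.

\subsection{The Evans function}
We linearize about a planar wave in the coordinate $x=x_1-st$, and take the Fourier transform in the remaining variables, with frequency $\xi\in\R^{d-1}$. This gives operators $L_\xi$ on $L^2(\R)$, with constant-coefficient limits $L_\xi^\pm$ as $x\to\pm\infty$.

\begin{definition}\label{def}
The wave is \emph{spectrally stable} if, for every $\xi$, the operator $L_\xi$ has no spectrum in $\Re\lambda>0$, and none on the imaginary axis except that of $L_\xi^\pm$.
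\end{definition}

Write $L_\xi W=\lambda W$ as a first-order system $W'=A(x;\lambda,\xi)W$. The Evans function is the Wronskian of the solutions decaying at $-\infty$ with those decaying at $+\infty$. It vanishes exactly when $\partial_x-A$ has a kernel in $H^1$. Thus condition (ii) of Theorem \ref{main} excludes its zeros.

\subsection{Causal operators}
We use $\hat u(k)=\int e^{-ikx}u(x)\,dx$, and write $G(D)$ for the Fourier multiplier with symbol $G(k)$. Inner products are linear in the first argument. Let $1_a$ be the indicator of $(-\infty,a)$. A bounded operator $M$ on $L^2(\R)$ is \emph{causal} if $1_aM=1_aM1_a$ for all $a$. Convolution with an $L^1$ function supported in $[0,\infty)$ is causal, and so are products, sums and norm limits of causal operators. We let $M$ act on vector functions componentwise.

\begin{lemma}\label{weight}
Let $M$ be causal, with $\Re\langle Mu,u\rangle\ge0$ for all $u$. Let $R(x)\ge0$ be a bounded, nonincreasing Hermitian matrix function. Then
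\[
\Re\langle Mu,Ru\rangle\ge0\qquad\text{for all }u\in L^2(\R;\C^m).
\]
\end{lemma}

\begin{proof}
First let $R=P1_a$ with $P\ge0$ constant, and put $\tilde u=1_aP^{1/2}u$. Since $M$ is causal and commutes with $P^{1/2}$, we have $\langle Mu,Ru\rangle=\langle M\tilde u,\tilde u\rangle$. This has nonnegative real part. For general $R$ and points $a_1<\dots<a_q$, the step function
\[
R(a_q)1_{a_q}+\sum_{i<q}\big(R(a_i)-R(a_{i+1})\big)1_{a_i}
\]
is a sum of terms of this kind. As the points fill out $\R$, these step functions converge to $R$ boundedly and almost everywhere. The claim follows by dominated convergence.
\end{proof}

\section{Analytical Proof}

\subsection{Constructing the multiplier}
In this subsection and the next, $G:\R\to\C^{m\times m}$ is continuous, tends to $0$ as $|k|\to\infty$, and satisfies
\begin{equation}\label{frozen}
\det(I+K_0G(k))\ne0\qquad\text{for all }k\in\R\text{ and all Hermitian }0\le K_0\le I .
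\end{equation}

\begin{lemma}\label{phase}
There are $c>0$ and a real $\theta\in C_c^\infty(\R)$, with $|\theta|<\pi/2$, such that
\[
\Re\big\langle e^{i\theta(k)}(I+G(k))h,h\big\rangle\ge c|h|^2\qquad(k\in\R,\ h\in\C^m).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(k)=\{\langle(I+G(k))h,h\rangle:|h|=1\}$. This set is compact, and it is convex by the Toeplitz--Hausdorff theorem. We claim that it misses $(-\infty,0]$. Otherwise $\langle G(k)h,h\rangle=-1-\rho$ for some unit vector $h$ and some $\rho\ge0$. Then $K_0=hh^*/(1+\rho)$ satisfies $0\le K_0\le I$ and $K_0G(k)h=-h$, contrary to \eqref{frozen}.

Strict separation of $\mathcal N(k)$ from this ray gives an angle $\beta$ with $\cos\beta\ge0$ and $\Re(e^{i\beta}z)>0$ on $\mathcal N(k)$. After a small perturbation, $|\beta|<\pi/2$. Call such angles admissible at $k$.

Take $|\arg z|<\pi$. Then admissibility means that $|\beta|<\pi/2$ and $|\beta+\arg z|<\pi/2$ for all $z\in\mathcal N(k)$. So the admissible angles form an interval. An angle admissible at $k$ is admissible nearby, and $0$ is admissible for large $|k|$. A partition of unity now yields $\theta\in C_c^\infty$ with $\theta(k)$ admissible at every $k$. The bound is uniform by continuity, since $G\to0$.
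\end{proof}

\begin{lemma}\label{mult}
There are a causal operator $M$ and $c>0$ such that, for all $u,w\in L^2(\R;\C^m)$,
\[
\Re\langle Mu,u\rangle\ge0,\qquad \Re\langle M(I+G(D))w,w\rangle\ge c\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the Schwartz function with $\hat\vartheta=\theta$. Since $\theta$ is real, $\overline{\vartheta(-x)}=\vartheta(x)$. Put $g=2i\vartheta\,1_{\{x>0\}}\in L^1$. Then $g(x)-\overline{g(-x)}=2i\vartheta(x)$ for $x\neq0$, and so $\Im\hat g=\theta$.

Let $M$ be the exponential of convolution with $g$. It is causal, and its symbol is $e^{\Re\hat g}e^{i\theta}$, where $e^{\Re\hat g}\ge e^{-\|g\|_{L^1}}$. The first inequality follows from Plancherel's theorem and $\cos\theta>0$. The second follows in the same way from Lemma \ref{phase}.
\end{proof}

\subsection{Solving the eigenvalue ODE}
The next lemma is the main step.

\begin{lemma}\label{key}
For every monotone Hermitian $K$ with $0\le K(x)\le I$, the operator $I+K(x)G(D)$ is invertible on $L^2(\R;\C^m)$. The norm of its inverse is bounded in terms of $G$ alone.
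\end{lemma}

\begin{proof}
Reflection in $x$ replaces $G(k)$ by $G(-k)$, so we may assume that $K$ is nonincreasing. Let $0\le\tau<1$, and suppose that $w+\tau KG(D)w=f$. Set
\[
y=-G(D)w,\qquad z=(I+G(D))w=w-y .
\]
Then $w-f=\tau Ky$ and $f-z=(I-\tau K)y$. Hence
\[
w-f=R\,(f-z),\qquad R=(I-\tau K)^{-1}-I .
\]
The function $R$ is bounded and nonnegative. It is nonincreasing, because inversion reverses the order of positive matrices. With $M$ from Lemma \ref{mult}, Lemma \ref{weight} gives
\[
\Re\langle M(f-z),w-f\rangle\ge0 .
\]
Expanding this and applying Lemma \ref{mult}, we obtain
\[
c\|w\|^2\le\Re\langle Mz,w\rangle\le\Re\langle Mf,w\rangle+\Re\langle Mz,f\rangle\le\|M\|\big(2+\sup|G|\big)\|f\|\,\|w\| .
\]
Thus $\|w\|\le c'\|(I+\tau KG(D))w\|$, with $c'$ depending only on $G$. By continuity this holds for $\tau=1$ as well. The operator is the identity at $\tau=0$, so the method of continuity gives invertibility at $\tau=1$.
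\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constant functions are monotone, so (ii) implies (i).

Assume (i), and put $S=(K_2-K_1)^{1/2}$. The Hermitian matrices between $K_1$ and $K_2$ are exactly those of the form $K_1+S\tilde KS$ with $0\le\tilde K\le I$. We may take $\tilde K=S^\dagger(K-K_1)S^\dagger$, with $S^\dagger$ the pseudo-inverse, and this preserves monotonicity. Replacing $(A_0,B,C)$ by $(A_0+BK_1C,BS,SC)$, we may therefore assume $K_1=0$ and $K_2=I$.

By (i) with $K_0=0$, the operator $\partial_x-A_0:H^1\to L^2$ is invertible. The symbol
\[
G(k)=-C(ik-A_0)^{-1}B
\]
is continuous and tends to zero. It satisfies \eqref{frozen}, because
\[
\det(I+K_0G(k))=\frac{\det(ik-A_0-BK_0C)}{\det(ik-A_0)} .
\]
Finally, set $w=KCW$. The equation $W'-A_0W-BKCW=F$ is then equivalent to the pair
\[
W=(\partial_x-A_0)^{-1}(F+Bw),\qquad (I+KG(D))w=KC(\partial_x-A_0)^{-1}F .
\]
Lemma \ref{key} gives a unique solution, with a bound independent of $K$.
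\end{proof}

\subsection{Kinetic shock profiles}
Write $v_j=(v_j^1,v_j^\perp)$. The eigenvalue equations for \eqref{kin} are
\[
c_jW_j'+(\lambda+i\xi\cdot v_j^\perp)W_j=e_j\,\nabla Q(\bar f)\cdot W .
\]
By \eqref{seg}, they have the form \eqref{ode} with
\[
m=1,\qquad K=\kappa,\qquad B=r(s),\qquad C=\big(\nabla Q(f_+)-\nabla Q(f_-)\big)^T .
\]
Moreover, $\lambda-L_\xi=\diag(c_j)(\partial_x-A)$.

\begin{lemma}\label{kspec}
Suppose that $\Re\lambda\ge0$ and that $\lambda$ is in the spectrum of $L_\xi$. Then, for some real $k$, at least two of the numbers
\[
T_j=\lambda+ikc_j+i\xi\cdot v_j^\perp
\]
vanish. In that case $\lambda$ is imaginary and lies in the spectrum of both $L_\xi^\pm$.
\end{lemma}

\begin{proof}
Fix $\kappa_0\in[0,1]$, and let $\alpha_j=(1-\kappa_0)\alpha_j(f_-)+\kappa_0\alpha_j(f_+)$. These numbers are positive by \eqref{sign}. The matrix frozen at $\kappa_0$ has the eigenvalue $ik$ exactly when
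\[
P:=\prod_jT_j+\sum_j\alpha_j\prod_{l\ne j}T_l
\]
vanishes. If no $T_j$ is zero, then $P/\prod_jT_j=1+\sum_j\alpha_j/T_j$ has real part at least $1$. If exactly one $T_j$ is zero, then $P=\alpha_j\prod_{l\ne j}T_l\ne0$. So, unless two of the $T_j$ vanish for a common $k$, condition (i) of Theorem \ref{main} holds and $\lambda-L_\xi$ is invertible. If two do vanish, then $\Re\lambda=0$, and $P=0$ for every $\kappa_0$, including $0$ and $1$.
\end{proof}

Now let $d=1$ and $v_1<\dots<v_n$. The conserved variables are the classes of $f$ in $\R^n/\R e$, and the equilibrium system is the restriction of their conservation laws to $\{Q=0\}$.

\begin{lemma}\label{low}
At $f_\pm$, the equilibrium system has simple real characteristic speeds $a_j^\pm\in(v_j,v_{j+1})$, $1\le j\le n-1$. The wave is a transversal Lax profile. The outgoing characteristic directions and the jump $f_+-f_-$ form a basis of $\R^n/\R e$.
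\end{lemma}

\begin{proof}
Put
\[
J_\pm(c)=-\nabla Q(f_\pm)\cdot r(c)=\sum_j\frac{\alpha_j(f_\pm)}{v_j-c}.
\]
This function is positive for $c<v_1$ and negative for $c>v_n$. On each interval $(v_j,v_{j+1})$ it increases from $-\infty$ to $+\infty$, and so has one zero $a_j^\pm$. The vector $r(a_j^\pm)$ is tangent to $\{Q=0\}$ at $f_\pm$ and satisfies $(\diag(v)-a_j^\pm)\,r(a_j^\pm)=e$. Thus we have found all $n-1$ characteristic speeds and directions.

By \eqref{ends}, $J_-(s)<0<J_+(s)$. Hence $s\in(v_p,v_{p+1})$ for some $p$, and $a_p^+<s<a_p^-$. Since the other speeds lie in the other intervals, these are the Lax inequalities. The profile equation \eqref{prof} is scalar and joins a repeller to an attractor, so the connection is transversal.

Put $b_j=a_j^-$ for $j<p$, $b_p=s$, and $b_j=a_j^+$ for $j>p$. The jump is a nonzero multiple of $r(s)$. So we must show that $e,r(b_1),\dots,r(b_{n-1})$ are linearly independent. All $e_j$ are nonzero by \eqref{sign}. A linear relation would therefore give a function
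\[
\beta_0+\sum_{i=1}^{n-1}\frac{\beta_i}{v-b_i}
\]
vanishing at the $n$ points $v=v_j$. Its numerator has degree at most $n-1$, so it vanishes identically. The $b_i$ are distinct, and hence all $\beta_i$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmkin}]
Part (a) is Lemma \ref{kspec}. For (b), we check the hypotheses of Proposition \ref{MZ}. In linear coordinates adapted to $e$, system \eqref{kin} is a relaxation system, with relaxation rate $e\cdot\nabla Q=-\sum_j\alpha_j<0$ along the profile.

Hypothesis (H1) holds because the transport matrix $\diag(v)$ is constant, with distinct entries different from $s$. For (H2), take $A^0=\diag(-\partial_jQ/e_j)>0$ at $f_\pm$. Then $A^0\diag(v)$ is symmetric, and
\[
A^0e\,\nabla Q^T=-\nabla Q\,\nabla Q^T\le0 .
\]
No coordinate vector lies in the kernel of this matrix. Lemma \ref{low} gives (H3), (D2) and (D3). Finally, two of the numbers $\lambda+ikc_j$ vanish together only if $k=\lambda=0$, so Lemma \ref{kspec} gives (D1).
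\end{proof}

\subsection{Viscoelastic shock profiles}
For \eqref{ela}, the role of the causal multiplier is played by integration in time. This has the advantage that it can be applied to the nonlinear equation.

\begin{proof}[Proof of Theorem \ref{thmela}]
Let $Y=X-\bar X$. We solve
\begin{equation}\label{YP}
Y_t=\Delta Y+\dv P,\qquad P_t=D\Phi(\bar F+\nabla Y)-D\Phi(\bar F)=:K\nabla Y+N,
\end{equation}
with $Y(0)=Y_0$ and $P(0)=Z_0-\nabla Y_0$. Differentiating the first equation in $t$ recovers \eqref{ela} with the given data. While $\|Y\|_{H^r}\le1$, Moser's inequality gives
\[
\|N\|_{H^r}\le C\|\nabla Y\|_{L^\infty}\|\nabla Y\|_{H^r}\le C\|\nabla Y\|_{H^r}^2 .
\]
A contraction argument, using the energy estimate for the heat equation, yields a local solution with $Y\in C_tH^r\cap L^2_tH^{r+1}$ and $P\in C_tH^r$. It continues as long as $\|(Y,P)\|_{H^r}$ stays small.

Choose $\omega=e^{-\eta|x_1-st|}$, $\eta>0$, so that $|\partial^\alpha K|\le C\omega$ for $1\le|\alpha|\le r$. Write $Y_\alpha=\partial^\alpha Y$ and $P_\alpha=\partial^\alpha P$. Then
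\[
\partial_tP_\alpha=K\nabla Y_\alpha+R_\alpha+\partial^\alpha N,\qquad |R_\alpha|\le C\omega\sum_{|\beta|<|\alpha|}|\nabla Y_\beta| .
\]
Define
\[
E_\alpha=\frac12\int a\,\big(|Y_\alpha|^2+K^{-1}P_\alpha:P_\alpha\big)\,dx,
\]
where $a=1$ if $\alpha=0$, and $a=1+\int_t^\infty\omega\,dt'$ otherwise. In the second case $a$ is bounded, $a_t=-\omega$ and $|\nabla a|=\omega/|s|$. On differentiating $E_\alpha$, the terms $\pm\int aP_\alpha:\nabla Y_\alpha$ cancel, and we are left with
\begin{align*}
\dot E_\alpha={}&-\int a|\nabla Y_\alpha|^2+\frac12\int\big(a_t|Y_\alpha|^2+(aK^{-1})_tP_\alpha:P_\alpha\big)\\
&-\int(Y_\alpha\otimes\nabla a):(\nabla Y_\alpha+P_\alpha)+\int aK^{-1}P_\alpha:(R_\alpha+\partial^\alpha N).
\end{align*}
By \eqref{stiff}, $(K^{-1})_t=-K^{-1}K_tK^{-1}\le0$. For $\alpha=0$, this gives
\[
\dot E_0+\|\nabla Y\|_{L^2}^2\le C\|P\|_{H^r}\|\nabla Y\|_{H^r}^2 .
\]
For $|\alpha|\ge1$, we have $(aK^{-1})_t\le-c\,\omega I$. This absorbs, by Young's inequality, the factors $P_\alpha$ in the terms containing $\nabla a$ and $R_\alpha$. Hence
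\[
\dot E_\alpha+\tfrac12\|\nabla Y_\alpha\|_{L^2}^2\le C\|\nabla Y\|_{H^{|\alpha|-1}}^2+C\|P\|_{H^r}\|\nabla Y\|_{H^r}^2 .
\]
For small fixed $\delta>0$, the sum $E=\sum_{|\alpha|\le r}\delta^{|\alpha|}E_\alpha$ is equivalent to $\|(Y,P)\|_{H^r}^2$ and satisfies
\[
\dot E+c\|\nabla Y\|_{H^r}^2\le CE^{1/2}\|\nabla Y\|_{H^r}^2 .
\]
If $\varepsilon$ is small, $E$ is thus nonincreasing, the solution is global, and $\int_0^\infty\|\nabla Y\|_{H^r}^2\,dt<\infty$.

By \eqref{YP}, $Y_t$ is bounded in $H^{r-2}$ and $Y_{tt}$ in $H^{r-4}$. So $\|\nabla Y\|_{L^2}^2$ is integrable and Lipschitz in $t$, and tends to zero. Since $\nabla Y_{tt}$ is bounded in $L^2$, Taylor's formula in $t$ then gives $\|\nabla Y_t\|_{L^2}\to0$. Interpolation with the uniform bounds yields $\nabla Y\to0$ and $Y_t\to0$ in $L^\infty$.

It remains to treat $\Phi=\frac14|F^TF-I|^2$. At $F=\diag(v,1,\dots,1)$, its Hessian is the form
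\[
K_v[H]=(3v^2-1)H_{11}^2+\sum_{j\ge2}\big(v^2H_{1j}^2+v^2H_{j1}^2+2vH_{1j}H_{j1}\big)+\tfrac12\sum_{i,j\ge2}(H_{ij}+H_{ji})^2 .
\]
For $v\ge1$,
\[
\partial_vK_v[H]=6vH_{11}^2+2\sum_{j\ge2}\big(vH_{1j}^2+vH_{j1}^2+H_{1j}H_{j1}\big)\ge0 .
\]
Also, $K_v[H]=|H|^2+\tr(H^2)$ at $v=1$. Adding the null Lagrangian $\frac12\big((\tr F)^2-\tr(F^2)\big)$ to $\Phi$ does not change \eqref{ela}, and makes the Hessian at least $|H|^2+(\tr H)^2$ for all $v\ge1$. Since $\partial_t\bar v>0$ by \eqref{vprof}, both conditions in \eqref{stiff} hold.
\end{proof}

\subsection{The Evans function in closed form}\label{s:closed}
When $m=1$ and the coefficient is logistic, the Evans function can be computed exactly. We give the formula for one unstable mode.

\begin{proposition}\label{gamma}
Let $\kappa=e^{\nu x}/(1+e^{\nu x})$, $\nu>0$. Let $P_\pm$ be monic polynomials of degree $n$ with roots $\nu\mu_j^\pm$, where $\Re\mu_1^\pm>0>\Re\mu_j^\pm$ for $j\ge2$. Let $w$ solve
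\[
(1-\kappa)P_-(\partial_x)w+\kappa P_+(\partial_x)w=0,\qquad w\sim e^{\nu\mu_1^-x}\quad\text{as }x\to-\infty .
\]
Then
\begin{equation}\label{D}
\lim_{x\to+\infty}e^{-\nu\mu_1^+x}w(x)=\prod_{j=2}^n\frac{\Gamma(1+\mu_1^--\mu_j^-)\,\Gamma(\mu_1^+-\mu_j^+)}{\Gamma(\mu_1^--\mu_j^+)\,\Gamma(1+\mu_1^+-\mu_j^-)}\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
The equation is $P_-(\partial_x)w+e^{\nu x}P_+(\partial_x)w=0$. Expansion in powers of $e^{\nu x}$ gives
\[
w=e^{\nu\mu_1^-x}\,{}_nF_{n-1}(a_1,\dots,a_n;b_2,\dots,b_n;-e^{\nu x}),
\]
where $a_j=\mu_1^--\mu_j^+$ and $b_j=1+\mu_1^--\mu_j^-$. We have $\Re a_1<\Re a_j$ for $j\ge2$. For generic parameters, the connection formula \cite[\S16.8(ii)]{DLMF} therefore gives
\[
{}_nF_{n-1}(a;b;-z)\sim z^{-a_1}\prod_{j\ge2}\frac{\Gamma(b_j)\,\Gamma(a_j-a_1)}{\Gamma(a_j)\,\Gamma(b_j-a_1)}\qquad(z\to+\infty).
\]
This is \eqref{D}. Both sides of \eqref{D} are continuous in the roots, so it holds for all parameters. Every argument of $\Gamma$ has positive real part, so the product is not zero.
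\end{proof}

The left side of \eqref{D} is the Evans function, up to normalization. The formula applies to the eigenvalue ODE of \cite{BZ} when $\gamma=1$. There the profile solves $\bar v'=(\bar v-1)(\bar v-v_+)$, so that $\bar v=1-\nu\kappa$ with $\nu=1-v_+$. For $\lambda\ne0$, the function $w=(u-v)/\lambda$ of their unknowns satisfies
\[
w'''+(\lambda+1+v_+-2\bar v)w''-2\lambda\bar vw'-\lambda^2\bar vw=0 .
\]
The coefficients are affine in $\kappa$. For $\Re\lambda\ge0$, $\lambda\ne0$, each limiting cubic has one unstable and two stable roots \cite{BZ}. Thus \eqref{D} is an exact Evans function for isothermal Navier--Stokes shocks of every strength, against which validated computations can be tested.

\subsection{Stability for nearby parameters}
Let $c_*$ bound the inverse in Theorem \ref{main}. By a Neumann series, $\partial_x-\tilde A$ is invertible whenever $\sup_x|\tilde A-A|<1/c_*$ for some $A$ covered by the theorem. At a given frequency, the structure \eqref{ode} and the monotonicity of $K$ therefore need only hold approximately. The tolerance depends on the frozen data alone.

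\subsection{Summary of results}
For eigenvalue problems with a monotone Hermitian coefficient, stability of the constant coefficients in the corresponding order interval implies stability of the wave. This gives nonlinear stability of all Broadwell shocks, and multidimensional spectral stability of all noncharacteristic shocks of \eqref{kin} satisfying \eqref{sign}. Monotonicity of the stiffness likewise gives nonlinear multidimensional stability of viscoelastic shocks of any amplitude.

\section{Appendix}

\subsection{Spectral stability implies nonlinear stability}
We state the result used for Theorem \ref{thmkin}(b).

\begin{proposition}[Mascia--Zumbrun \cite{MZ1,MZ2}]\label{MZ}
Let $\bar U(x-st)$ be a smooth shock profile of a smooth, symmetrizable relaxation system
\[
U_t+F(U)_x=\mathcal Q(U),\qquad U=(u,v),\quad \mathcal Q=(0,q),
\]
where $q_v$ has spectrum in $\Re z<0$ at equilibrium. Assume the following.
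\begin{enumerate}
\item[(H1)] The eigenvalues of $dF$ are real, semisimple, of constant multiplicity and different from $s$.
\item[(H2)] At each end state there is a symmetric $A^0>0$ such that $A^0dF$ and $A^0d\mathcal Q$ are symmetric and $A^0d\mathcal Q\le0$. No eigenvector of $dF$ lies in $\ker d\mathcal Q$ there.
\item[(H3)] At each end state the equilibrium characteristic speeds are real, simple and different from $s$, and the shock is of Lax type.
\item[(D1)] The linearized operator has no $L^2$ spectrum in $\Re\lambda\ge0$ other than $\lambda=0$.
\item[(D2)] The profile is a transversal connection.
\item[(D3)] The outgoing equilibrium characteristic directions and $u_+-u_-$ form a basis.
\end{enumerate}
If $\varepsilon=\|U(0)-\bar U\|_{L^1\cap H^2}$ is small, then the solution is global, and for a suitable $\delta(t)$,
\[
\|U(t)-\bar U(\cdot-st-\delta(t))\|_{L^p}\le C\varepsilon(1+t)^{-\frac12(1-\frac1p)},\qquad2\le p\le\infty .
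\]
\end{proposition}

\end{document}
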